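\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis {\bf H.}\hspace*{-0.6ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Ran}{Ran}

\numberwithin{equation}{section}

\begin{document}

\title[Kneser's Theorem for Ergodic Operators]{Kneser's Theorem for Ergodic Sturm--Liouville Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a perturbation decaying like $x^{-2}$ creates infinitely many eigenvalues at
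a gap edge $E$ of an arbitrary ergodic Sturm--Liouville operator with bounded coefficients.
If the Lyapunov exponent $\gam$ vanishes at $E$, the critical coupling constant is the limit of
$|\lam-E|/(4\gam(\lam)^2)$ from inside the gap. Otherwise it is zero or infinite.
For $C^2$ quasi-periodic potentials with two frequencies (one in the discrete case) the formula
holds at every gap edge, without any arithmetic or smallness condition.
\end{abstract}

\maketitle

\section{Introduction}

By Kneser's theorem \cite{kn}, the operator $-d^2/dx^2-V$ on the half-line has finitely many negative
eigenvalues if $\limsup x^2V(x)<1/4$ and infinitely many if $\liminf x^2V(x)>1/4$.
Rofe-Beketov \cite{rb2} found the same alternative at the gap edges of periodic operators,
with a constant given by the effective mass, and Schmidt \cite{sch} added the borderline case
and eigenvalue asymptotics. Relative oscillation theory, developed by Kr\"uger and Teschl
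\cite{kt,kt2} from the work of Gesztesy, Simon, and Teschl \cite{gst}, reduces the question for a
general background to counting zeros of Wronskians. So far this count has required
advance knowledge of the solutions at the edge. The criteria of \cite{kt3} prescribe their asymptotics, and
Kr\"uger \cite{kr} obtained these asymptotics for quasi-periodic potentials in the regime of Eliasson's KAM theory.
Similarly, Rofe-Beketov's theorem \cite{rb1} that a finite first moment of $V$ allows only finitely many
eigenvalues per gap was extended to almost reducible backgrounds in \cite{dlyz}.

Our aim is to solve the problem with no information on the solutions. We show that at a gap edge $E$ of any ergodic
Sturm--Liouville operator with bounded coefficients whose Lyapunov exponent $\gam$ vanishes at $E$, Kneser's theorem holds
with the constant
\be\label{eq:intro}
\kappa(E)=\lim_{\lam\to E}\frac{|\lam-E|}{4\gam(\lam)^2},
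\ee
where $\lam$ runs through the gap. The limit always exists. It is positive precisely if there is a
stationary solution at $E$ which is square integrable together with its reciprocal. So the existence of a Bloch-type
solution, which was the assumption in earlier work, is in this weak form also necessary for a finite nonzero constant.
If $\gam(E)>0$, the constant is $0$ or $\infty$. For $C^2$ potentials with two frequencies (one in the discrete case)
we exclude $\infty$, so that \eqref{eq:intro} holds at all gap edges. For the supercritical almost Mathieu operator
with a frequency of bounded type we find the law which replaces Kneser's: a decreasing $V$ creates infinitely many eigenvalues at a given
edge if and only if $\sum\sqrt{V(n)}=\infty$. In particular, the first moment theorem fails there.

Section~\ref{sec:wz} sets up the notation and states a criterion for arbitrary, not necessarily ergodic, backgrounds.
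It is proved in Section~\ref{sec:ric} by reduction to Hille's classical criterion.
Our main result, Theorem~\ref{thm:main}, is stated in Section~\ref{sec:erg} along with its quasi-periodic
consequences. The proofs occupy Sections~\ref{sec:proof} and~\ref{sec:qp}, and an appendix supplies the
facts on stationary functions which they use.

\section{Zeros of Wronskians, Pr\"ufer angles, and the solution at a gap edge}
\label{sec:wz}

We consider
\be
\tau=\frac1r\Big(-\frac{d}{dx}p\frac{d}{dx}+q\Big)
\ee
and read $\tau f=\lam f$ as the first order system $f'=p^{-1}(pf')$, $(pf')'=(q-\lam r)f$ for the
vector $\vec f=(f,pf')$. Following Atkinson \cite{at}, this includes difference operators.

\begin{hypothesis}\label{hyp:det}
The coefficients are real and one of the following holds.
\begin{enumerate}
\item $p,r>0$, and $p$, $p^{-1}$, $r$, $r^{-1}$, $q$ are bounded.
\item For a bounded sequence $(q_n)$, the triple $(p^{-1},r,q)$ equals $(0,2,2q_n-4)$ on $[n,n+\frac12)$
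and $(2,0,0)$ on $[n+\frac12,n+1)$.
\end{enumerate}
\end{hypothesis}

\noindent
In the second case the system is equivalent to $-f(n+1)-f(n-1)+q_nf(n)=\lam f(n)$. Operators then act in $\ell^2$,
and perturbations are taken constant on each $[n,n+1)$.

Pr\"ufer variables are defined by $\vec f=\rho_f(\sin\theta_f,\cos\theta_f)$, so that
\be
\theta_f'=p^{-1}\cos^2\theta_f+(\lam r-q)\sin^2\theta_f .
\ee
For solutions $f,g$ at energies $\lam_f,\lam_g$ the Wronskian $W(f,g)=f\,pg'-pf'\,g$ satisfies
\be\label{eq:wr}
W(f,g)=\rho_f\rho_g\sin(\theta_f-\theta_g),\qquad W(f,g)'=(\lam_f-\lam_g)rfg.
\ee
For $\lam$ in a bounded set, the differential equation gives the standard local estimates
\be\label{eq:loc}
|(\log\rho_f)'|\le C,\qquad \int_x^{x+3}rf^2\,dt\ge C^{-1}\rho_f(x)^2.
\ee
Here and below $C$ denotes positive constants, and $\asymp$ means that a ratio lies between $C^{-1}$ and $C$.

Let $H$ be the self-adjoint operator given by $\tau$ on $(a,\infty)$. Either $a=-\infty$, or $a$ is a regular
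endpoint with some boundary condition, which we place at $a=-3$. Let $E$ be the right endpoint of a gap of $\sig(H)$;
the gap below the spectrum is allowed. Fix $\delta>0$ and $\lam_0=E-\delta$ such that $[\lam_0-\delta,E)$ lies in the gap.
Left endpoints are treated in the same way, with the sign of the perturbation and the sense of rotation reversed.

A perturbation is a bounded real function $V$ with $V(x)\to0$ as $x\to\infty$. We write $H_V$ for $\tau-V$ on
$(0,\infty)$ with a fixed boundary condition at $0$. It has no essential spectrum in the gap. Put
\[
N_V(\lam)=\dim\Ran P_{(\lam_0,\lam)}(H_V),\qquad \lam_0<\lam\le E.
\]

\begin{definition}
We call $V$ oscillatory at $E$ if $N_V(E)=\infty$, and nonoscillatory otherwise.
\end{definition}

\noindent
In the language of \cite[Sect.~4]{kt2}, the first case says that $\tau-V-E$ is relatively oscillatory with respect to $\tau-E$.

For $\lam$ in the gap let $\psi_-(\lam)$ and $\psi_+(\lam)$ be the real Weyl solutions of $H$ at $a$ and at $\infty$.
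They are linearly independent, so we can choose continuous Pr\"ufer angles with
$\theta_-(\lam,x)<\theta_+(\lam,x)<\theta_-(\lam,x)+\pi$. Abbreviate
\[
\psi=\psi_-(\lam_0),\qquad \vartheta(x)=\theta_-(\lam_0,x).
\]

\begin{lemma}\label{lem:edge}
The limits $\theta_\pm(E,x)=\lim_{\lam\uparrow E}\theta_\pm(\lam,x)$ exist. For $\lam\in[E-\delta/2,E]$ and $x\ge0$
(all $x$ if $a=-\infty$) we have
\be\label{eq:sep}
\vartheta+C^{-1}\le\theta_-(\lam)\le\theta_+(\lam)\le\vartheta+\pi-C^{-1},\qquad
\theta_+(\lam)-\theta_+(E)\ge C^{-1}(E-\lam).
\ee
\end{lemma}

\begin{proof}
Integrating \eqref{eq:wr} gives the familiar formulas
\[
\partial_\lam\theta_-=\rho_{\psi_-}^{-2}\int_a^xr\psi_-^2\,dt,\qquad
\partial_\lam\theta_+=-\rho_{\psi_+}^{-2}\int_x^\infty r\psi_+^2\,dt.
\]
By \eqref{eq:loc} both derivatives are bounded away from zero. Thus the interval $[\theta_-(\lam),\theta_+(\lam)]$,
which lies in $[\vartheta,\vartheta+\pi)$ for $\lam=\lam_0$, shrinks from both ends at a uniform rate.
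\end{proof}

\noindent
Let $u$ be a solution of $\tau u=Eu$ with Pr\"ufer angle $\theta_+(E,x)$, and write $\rho=\rho_u$.
By \eqref{eq:sep} the Wronskian $W(\psi,u)$ has no zeros, so we can define
\be
\vec v=\frac{\vec\psi}{W(\psi,u)},\qquad \Lambda(x)=\delta\int_0^xrv^2\,dt,
\ee
where $v$ is the first component of $\vec v$. We have $|\vec v|\asymp\rho^{-1}$. Hence, for intervals $I$ of length at least $3$,
\be\label{eq:equiv}
\int_Iru^2\,dt\asymp\int_I\rho^2\,dt,\qquad \int_Irv^2\,dt\asymp\int_I\rho^{-2}\,dt.
\ee
The function $\Lambda$ takes the place of the classical integral $\int dt/(pu^2)$, which is not available because $u$ has zeros.

\begin{theorem}\label{thm:det}
Assume Hypothesis~\ref{hyp:det}, let $V\ge0$, and set
\be
m(x)=\Lambda(x)\int_x^\infty Vru^2\,dt\in[0,\infty].
\ee
If $\limsup m(x)<1/4$, then $V$ is nonoscillatory at $E$. If $\liminf m(x)>1/4$ or $\limsup m(x)>1$, then $V$ is oscillatory at $E$.
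In particular, $cV$ is nonoscillatory for all $c>0$ if and only if $m(x)\to0$.
\end{theorem}

\noindent
For $-d^2/dx^2$ we have $u=1$ and $\Lambda(x)=x$, and this is Hille's theorem \cite{hi}. Related two-sided criteria for canonical
systems, obtained by discarding off-diagonal terms, are due to Romanov and Woracek \cite{rw} and to Remling and Scarbrough \cite{rs}.

\section{Reduction to Hille's criterion}
\label{sec:ric}

Let $y$ be a nontrivial solution of $(\tau-V)y=Ey$. Another energy $\lam$ is included on replacing $V$ by $V+\lam-E$.
Write $\vec y=A\vec u+B\vec v$, that is, $A=W(\psi,y)/W(\psi,u)$ and $B=W(y,u)$. From \eqref{eq:wr} we get
\be\label{eq:AB}
A'=-\delta rv^2B-Vrvy,\qquad B'=Vruy.
\ee
Therefore
\be\label{eq:eta}
\eta=\frac BA=\rho^2\,\frac{\sin(\theta_u-\vartheta)\sin(\theta_y-\theta_u)}{\sin(\theta_y-\vartheta)}
\ee
solves
\be\label{eq:ric}
\eta'=\Lambda'\eta^2+Vr(u+v\eta)^2.
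\ee
Its poles are the zeros of $W(\psi,y)$, and between them $\eta$ is an increasing function of $\theta_y$.

We count poles as follows. If $\eta'=R(x,\eta)$ is a Riccati equation with nonnegative leading coefficient, then
$\eta=-\cot\beta$ turns it into a regular equation, and $\beta$ cannot cross a multiple of $\pi$ downwards.
The number of poles on an interval is the increase of $\lfloor\beta/\pi\rfloor$. It depends on the solution by at most one.
If $R\le\tilde R$, the number for $R$ exceeds the number for $\tilde R$ by at most one.

\begin{lemma}\label{lem:count}
Suppose $|V|\le\delta/2$ on $(x_0,\infty)$. For $\lam\in[E-\delta/2,E]$, the number $N_V(\lam)$ equals the number of poles on
$(x_0,\infty)$ of \eqref{eq:ric} with potential $V+\lam-E$, up to an error bounded independently of $\lam$.
\end{lemma}

\begin{proof}
Let $\theta(\lam,x)$ be the Pr\"ufer angle of the solution of $(\tau-V)y=\lam y$ which satisfies the boundary condition.
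By renormalized oscillation theory (\cite{gst}, \cite[Sect.~14]{wd}, and \cite[Ch.~4]{te} in the discrete case),
$N_V(\lam)$ and $\pi^{-1}\sup_x(\theta(\lam,x)-\theta(\lam_0,x))$ are both infinite or differ by at most an absolute constant.
On $(x_0,\infty)$ the angle $\theta(\lam_0,x)$ lies between $\theta_-(\lam_0\pm\delta/2,x)+n_\pm\pi$ for suitable integers $n_\pm$,
by Sturm comparison. The angles $\theta_-(\lam_0\pm\delta/2,x)$ differ from $\vartheta(x)$ by less than $\pi$.
So we may replace $\theta(\lam_0,x)$ by $\vartheta(x)$, and the claim follows from \eqref{eq:eta}.
\end{proof}

\noindent
The next lemma says that $u$ behaves like a principal solution.

\begin{lemma}\label{lem:princ}
We have $\Lambda(x)\to\infty$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Suppose $\Lambda(\infty)<\infty$. Choose $\lam<E$ so close to $E$ that the function $\eta$ belonging to $\psi_+(\lam)$
satisfies $0<\eta(0)<1/(2\Lambda(\infty))$. Let $y$ be the solution of $\tau y=\lam y$ with $\eta(0)=1/(2\Lambda(\infty))$.
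For this solution $\eta'\le\Lambda'\eta^2$, so $\eta$ has no pole on $[0,\infty)$.

On the other hand, $\theta_y(0)$ lies between $\theta_+(\lam,0)$ and $\theta_-(\lam,0)+\pi$. Thus $\vec y$ is a combination of
$\vec\psi_+(\lam)$ and $-\vec\psi_-(\lam)$ with positive coefficients. Now $|\vec\psi_+|\to0$ by \eqref{eq:loc}, and so
$|\vec\psi_-|\to\infty$ since their Wronskian is constant. Hence $\theta_y-\theta_-(\lam)\to\pi$.
By \eqref{eq:sep}, $\theta_y$ passes $\vartheta+\pi$, which is a pole.
\end{proof}

\noindent
We now recall Hille's argument in the form in which we need it.

\begin{lemma}\label{lem:hille}
Consider $\eta'=\Lambda'\eta^2+Q$, where $\Lambda',Q\ge0$ and $\Lambda(x)\to\infty$. Put $m(x)=\Lambda(x)\int_x^\infty Q\,dt$.
\begin{enumerate}
\item If $x_0<x_1<x_2<x_3$ and a solution of $\eta'\ge\Lambda'\eta^2+Q$ has no pole on $[x_0,x_3]$, then
\be\label{eq:three}
\int_{x_1}^{x_2}Q\,dt\le\frac1{\Lambda(x_1)-\Lambda(x_0)}+\frac1{\Lambda(x_3)-\Lambda(x_2)}.
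\ee
\item There are finitely many poles if $\limsup m<1/4$, and infinitely many if $\liminf m>1/4$ or $\limsup m>1$.
\item If $m(x)\to m_\infty\in(1/4,\infty)$, the number of poles on $[0,x]$ is asymptotic to
$\pi^{-1}\sqrt{m_\infty-1/4}\,\log\Lambda(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\eta$ is nondecreasing and $(-1/\eta)'\ge\Lambda'$ where $\eta\neq0$. This gives
$\eta(x_1)\ge-1/(\Lambda(x_1)-\Lambda(x_0))$ and $\eta(x_2)\le1/(\Lambda(x_3)-\Lambda(x_2))$, and \eqref{eq:three} follows.
Letting first $x_3$ and then $x_2$ tend to $\infty$, we see that there are infinitely many poles if $\limsup m>1$.

In the remaining cases we may assume that $m$ is bounded. Then $w=\Lambda\eta+m$ has the same poles as $\eta$ and solves
\[
w'=\frac{\Lambda'}{\Lambda}\Big(\big(w-m+\tfrac12\big)^2+m-\tfrac14\Big).
\]
If $0\le m<1/4$, the bracket is negative at $w=-1/4$, so a solution starting below $-1/4$ has no pole.
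If $\liminf m>1/4$, the bracket is eventually at least $C^{-1}(1+w^2)$, which forces infinitely many poles.
If $m\to m_\infty$, the increase of $\log\Lambda$ between consecutive poles tends to $\pi/\sqrt{m_\infty-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $0<\sig<1$. Wherever $0\le V\le\sig^2\delta/2$, the inequality $2|uv\eta|\le\sig u^2+\sig^{-1}v^2\eta^2$ gives
\be\label{eq:sand}
(1-\sig)(\Lambda'\eta^2+Vru^2)\le\Lambda'\eta^2+Vr(u+v\eta)^2\le(1+\sig)(\Lambda'\eta^2+Vru^2).
\ee
This holds for all large $x$. Lemma~\ref{lem:hille} applies to the two outer equations, with $m$ multiplied by $(1\pm\sig)^2$.
Since $\sig$ is arbitrary, Lemma~\ref{lem:count} finishes the proof.
\end{proof}

\noindent
The same comparison shows that Lemma~\ref{lem:hille}~(3) holds for \eqref{eq:ric}.

\section{Ergodic operators}
\label{sec:erg}

We now take $a=-\infty$ and let the coefficients be random.

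\begin{hypothesis}\label{hyp:erg}
$(T^x)_{x\in\R}$ is a measurable ergodic flow on a probability space $(\Omega,\Pb)$. The coefficients
$p^{-1}$, $q$, $r$ at the point $x$ are measurable functions of $T^x\om$, and they satisfy
Hypothesis~\ref{hyp:det} with bounds independent of $\om$.
\end{hypothesis}

\noindent
For discrete operators the flow is the suspension of an invertible ergodic map. The lattice is then shifted by a random
amount, which plays no role. We write $\Sigma$ for the almost sure spectrum, $\gam(\lam)$ for the Lyapunov exponent, and
$k(\lam)=\lim\theta(\lam,x)/(\pi x)$ for the integrated density of states (see \cite{pf}).
Let $E$ be the right endpoint of a gap of $\Sigma$, and normalize $u$ by $\rho(0,\om)=1$.

\begin{definition}\label{def:mass}
We say that $E$ has finite mass if there is a function $\Phi:\Omega\to(0,\infty)$ such that $\Phi$ and $\Phi^{-1}$ are
integrable and, for every $x$, almost surely
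\be\label{eq:cob}
\Phi(T^x\om)=\Phi(\om)\rho(x,\om)^2.
\ee
\end{definition}

\noindent
In other words, the solution $\Phi^{1/2}u$ is stationary up to sign, and its amplitude and the reciprocal of its amplitude are square integrable.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:erg}. Then the limit
\be\label{eq:kap0}
\kappa_0(E)=\lim_{\lam\uparrow E}\frac{E-\lam}{4\gam(\lam)^2}
\ee
exists and is finite. There is a constant $\kappa(E)\in[0,\infty]$ such that, for almost every $\om$, every perturbation $V$ is
\begin{align*}
\text{nonoscillatory at $E$ if}\quad&\limsup_{x\to\infty}x^2V(x)<\kappa(E),\\
\text{oscillatory at $E$ if}\quad&\liminf_{x\to\infty}x^2V(x)>\kappa(E).
\end{align*}
This constant has the following properties.
\begin{enumerate}
\item If $\gam(E)=0$, then $\kappa(E)=\kappa_0(E)$.
\item If $\gam(E)>0$, then $\kappa(E)\in\{0,\infty\}$.
\item We have $0<\kappa(E)<\infty$ if and only if $E$ has finite mass. In this case
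$x^2V(x)\to c\in(\kappa(E),\infty)$ implies
\be\label{eq:asym}
N_V(\lam)\sim\frac1{4\pi}\sqrt{\frac c{\kappa(E)}-1}\;|\log(E-\lam)|,\qquad\lam\uparrow E.
\ee
\end{enumerate}
\end{theorem}

\noindent
For $-d^2/dx^2$ we have $\gam(\lam)^2=-\lam$, which gives Kneser's constant. For period $\ell$ and discriminant $D$
we have $2\cosh(\ell\gam)=|D|$ in the gap, which gives Rofe-Beketov's constant $\ell^2/(4|D'(E)|)$.
The borderline $c=\kappa(E)$ is not decided here. Part (3) may be compared with Kotani's theory \cite{ko},
which produces square integrable stationary solutions at almost every energy where $\gam$ vanishes, but gives no information
at an individual gap edge.

When $\gam(E)>0$, the density of states yields a sufficient condition for nonoscillation.

\begin{lemma}\label{lem:ids}
Suppose $\gam(E)>0$. If $V$ is nonincreasing and
\[
\int_0^\infty\big(k(E+KV(x))-k(E)\big)dx<\infty\quad\text{for all }K>0,
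\]
then $V$ is almost surely nonoscillatory at $E$.
\end{lemma}

\noindent
In particular, $\kappa(E)=\infty$ at an edge with $\gam(E)>0$ and Lifshitz tails, such as the bottom of the spectrum of the
Anderson model. (The true borderline for Bernoulli potentials is logarithmic \cite{mv}.)
For the simplest quasi-periodic operators this value cannot occur.

\begin{theorem}\label{thm:qp}
Let $H_\theta$ be one of the operators
\begin{align*}
&-f''(x)+Q(\theta+x\alpha)f(x),&&Q\in C^2(\T^2),\quad\alpha\in\R^2\text{ rationally independent},\\
&-f(n+1)-f(n-1)+Q(\theta+n\alpha)f(n),&&Q\in C^2(\T),\quad\alpha\text{ irrational}.
\end{align*}
Then $\kappa(E)=\kappa_0(E)$ at every gap edge. In particular, $\kappa(E)=0$ whenever $\gam(E)>0$.
\end{theorem}

\noindent
Our last result concerns the almost Mathieu operator, $Q(\theta)=2g\cos(2\pi\theta)$ with $g>0$. Put
$\beta(\alpha)=\limsup d_j^{-1}\log d_{j+1}$, where $d_j$ are the continued fraction denominators of $\alpha$.

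\begin{theorem}\label{thm:amo}
At every gap edge $E$ of the almost Mathieu operator the following holds.
\begin{enumerate}
\item If $g<1$ and $\alpha$ is Diophantine, then $0<\kappa(E)<\infty$.
\item If $g=1$ or $g>e^{-\beta(\alpha)}$, then $\kappa(E)=0$.
\item Let $g>1$, let $\alpha$ be of bounded type, and let $V$ be nonincreasing. If $\sum\sqrt{V(n)}=\infty$, then $V$ is
oscillatory at $E$ for almost every $\theta$. If the sum is finite, then $V$ is nonoscillatory for almost every $\theta$.
\end{enumerate}
\end{theorem}

\noindent
Part (1) is what one expects from reducibility (compare \cite{kr,dlyz}) and is included for contrast.
By (3), the perturbation $V(n)=(n\log n)^{-2}$, $n\ge2$, creates infinitely many eigenvalues in every gap, although $\sum nV(n)<\infty$.

\section{Proofs of Theorem~\ref{thm:main} and Lemma~\ref{lem:ids}}
\label{sec:proof}

The angles $\theta_\pm(\lam,x)$ modulo $\pi$ depend only on $T^x\om$. Hence
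\[
b=(\log\rho)',\qquad h_u=ru^2\rho^{-2},\qquad h_v=\delta rv^2\rho^2
\]
are bounded functions on $\Omega$, evaluated at $T^x\om$. By \eqref{eq:loc}, the integrals of $h_u$ and $h_v$ along any orbit
segment of length $3$ are at least $C^{-1}$.

For $0<\eps\le\delta/2$ let $\rho^2\zeta_\eps$ be the function \eqref{eq:eta} belonging to $y=\psi_+(E-\eps)$, so that $V=-\eps$.
Then $\zeta_\eps$ is also a function of $T^x\om$. By Lemma~\ref{lem:edge},
\be\label{eq:zb}
C^{-1}\eps\le\zeta_\eps\le C,\qquad\lim_{\eps\downarrow0}\zeta_\eps=0,
\ee
and \eqref{eq:ric} becomes
\be\label{eq:zeta}
\zeta_\eps'=h_v\zeta_\eps^2-2b\zeta_\eps-\eps\big(h_u+O(\zeta_\eps)\big).
\ee
All error terms are uniform in $x$ and $\om$.

\begin{lemma}\label{lem:lyap}
We have $\gam(E)=-\Ex b$ and $\gam(E-\eps)=\gam(E)+\Ex(h_v\zeta_\eps)+O(\eps)$.
\end{lemma}

\begin{proof}
For $y=\psi_+(E-\eps)$ we have $|\vec y|\asymp|A|\rho$ by \eqref{eq:sep}, and $A'/A=-h_v\zeta_\eps+O(\eps)$ by \eqref{eq:AB}.
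This solution decays at the rate $\gam(E-\eps)$, so Birkhoff's theorem gives
\[
\gam(E-\eps)=-\Ex b+\Ex(h_v\zeta_\eps)+O(\eps).
\]
Letting $\eps\to0$ shows $\Ex b\le0$. At the energy $E$ we have the solutions $\vec u$ and $\vec v-\Lambda\vec u$.
Since $\log\rho(x)=x\,\Ex b+o(x)$, it follows from \eqref{eq:equiv} that $\gam(E)=|\Ex b|$.
\end{proof}

\noindent
If $E$ has finite mass, then $\Ex b=0$ by Lemma~\ref{lem:zero}, so $\gam(E)=0$. The function $\Phi$ is unique up to a constant
factor by ergodicity, and we put
\[
\mu=\Ex(h_u\Phi)\,\Ex(h_v\Phi^{-1})\in(0,\infty).
\]
If $E$ does not have finite mass, we put $\mu=\infty$.

\begin{lemma}\label{lem:mass}
We have $\gam(E-\eps)^2/\eps\to\mu$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lyap} this is clear if $\gam(E)>0$, so let $\Ex b=0$.

Suppose first that $\mu<\infty$. Along the flow, \eqref{eq:cob} and \eqref{eq:zeta} give
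$(\Phi\zeta_\eps)'=\Phi h_v\zeta_\eps^2-\eps\Phi(h_u+O(\zeta_\eps))$. Taking expectations and using dominated convergence, we get
$\Ex(\Phi h_v\zeta_\eps^2)=\eps(\Ex(h_u\Phi)+o(1))$. By the Cauchy--Schwarz inequality,
\[
\big(\Ex(h_v\zeta_\eps)\big)^2\le\Ex(h_v\Phi^{-1})\,\Ex(\Phi h_v\zeta_\eps^2)=\eps(\mu+o(1)).
\]
Thus $\limsup\gam(E-\eps)^2/\eps\le\mu$.

Conversely, suppose $\gam(E-\eps)/\sqrt\eps\to K<\infty$ along a sequence. Put $w_\eps=\zeta_\eps/\sqrt\eps$. By \eqref{eq:zeta},
\be\label{eq:logw}
(\log w_\eps)'+2b=\sqrt\eps\,\big(h_vw_\eps-h_uw_\eps^{-1}\big)+O(\eps).
\ee
The left-hand side has mean zero. Together with Lemma~\ref{lem:lyap} this shows that $\Ex(h_vw_\eps)$ and $\Ex(h_uw_\eps^{-1})$ both tend to $K$.
By \eqref{eq:zb} and \eqref{eq:logw} we have $|(\log w_\eps)'|\le C$. Averaging over an orbit segment of length $3$ therefore gives
\[
\Ex(w_\eps+w_\eps^{-1})\le C\,\Ex(h_vw_\eps+h_uw_\eps^{-1})\le C.
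\]
The right-hand side of \eqref{eq:logw} tends to zero in $L^1(\Omega)$. So Lemma~\ref{lem:cob} applies and shows that $E$ has finite
mass with $\mu\le K^2$.
\end{proof}

\noindent
In particular, the limit \eqref{eq:kap0} exists and equals $1/(4\mu)$. To apply Theorem~\ref{thm:det} we must understand
\[
m_0(x)=\Lambda(x)\int_x^\infty\frac{ru^2}{t^2}\,dt.
\]
The following lemma is the central step. It recovers a stationary solution from a bound along one-sided orbits.

\begin{lemma}\label{lem:key}
Suppose $\gam(E)=0$. If $\limsup m_0(x)<\infty$ with positive probability, then $E$ has finite mass.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} there is a $K$ such that the set $G$ of all $\om$ with
\[
\int_0^t\rho(y,\om)^{-2}dy\int_t^\infty\frac{\rho(y,\om)^2}{y^2}\,dy\le K\quad\text{for all }t\ge3
\]
has positive measure. For $s\ge3$ define
\[
Y_s(\om)=\int_0^\infty e^{-y/s}\rho(y,\om)^2dy,\qquad Z_s(\om)=\int_{-\infty}^0e^{y/s}\rho(y,\om)^{-2}dy.
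\]
These are finite since $\log\rho(y)=o(|y|)$, and they are bounded below by $C^{-1}$. Along the flow,
\be\label{eq:YZ}
(\log Y_s)'=-2b+\frac1s-\frac1{Y_s},\qquad(\log Z_s)'=2b-\frac1s+\frac1{Z_s}.
\ee
Hence Lemma~\ref{lem:zero} gives
\be\label{eq:mean}
\Ex(s/Y_s)=\Ex(s/Z_s)=1.
\ee

By Birkhoff's theorem, for almost every $\om$ there is an $s_0(\om)\ge3$ such that every interval $[x,2x]$ with $x\ge s_0(\om)$
contains a point $t$ with $T^{-t}\om\in G$. For this $t$ the definition of $G$ says
\[
\int_{-t}^0\rho(y,\om)^{-2}dy\int_0^\infty\frac{\rho(y,\om)^2}{(t+y)^2}\,dy\le K.
\]
Let $x\ge s\ge s_0(\om)$. Since $(t+y)^2\le2t^2e^{y/s}$ for $t\ge s$, we obtain
\[
Y_s\int_{-x}^0\rho^{-2}dy\le8Kx^2.
\]
Integrating against $s^{-1}e^{-x/s}dx$, and using monotonicity for $x<s$, we arrive at
\[
Y_sZ_s\le8K\int_0^\infty s^{-1}e^{-x/s}\max(x,s)^2\,dx\le24Ks^2,\qquad s\ge s_0(\om).
\]

Now put $w_s=Y_s/s$ and $G_s=\{Y_sZ_s\le24Ks^2\}$. Then $\Pb(G_s)\to1$, and $w_s\le24Ks/Z_s$ on $G_s$. By \eqref{eq:mean},
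\[
\Ex(w_s^{-1})=1,\qquad\Ex(w_s\chi_{G_s})\le24K.
\]
By \eqref{eq:YZ} and \eqref{eq:mean}, $(\log w_s)'+2b\to0$ in $L^1(\Omega)$. The claim follows from Lemma~\ref{lem:cob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count} and comparison, it suffices to find the threshold for the perturbations $c(1+x)^{-2}$, $c>0$.
For these, the function $m$ of Theorem~\ref{thm:det} is $(c+o(1))m_0$.

If $E$ has finite mass, Birkhoff's theorem and an integration by parts give
\[
\Lambda(x)\sim x\,\Phi(\om)\,\Ex(h_v\Phi^{-1}),\qquad
\int_x^\infty\frac{ru^2}{t^2}\,dt\sim\frac{\Ex(h_u\Phi)}{x\,\Phi(\om)}.
\]
So $m_0\to\mu$ almost surely, and $\kappa(E)=1/(4\mu)=\kappa_0(E)$.
If $\gam(E)=0$ and $E$ does not have finite mass, then $\limsup m_0=\infty$ almost surely by Lemma~\ref{lem:key},
and $\kappa(E)=0=\kappa_0(E)$. This proves (1).

Let $\gam(E)>0$. Then $\log\rho(x)=-\gam(E)x+o(|x|)$ as $x\to\pm\infty$, so
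\[
F(\om)=\delta\int_{-\infty}^0rv^2\,dt\int_0^\infty ru^2\,dt
\]
is finite. The value $F(T^x\om)$ is the same expression with $0$ replaced by $x$. By \eqref{eq:equiv}, almost surely
\be\label{eq:conc}
\int_{(1-\sig)x}^xrv^2\,dt\sim\int_{-\infty}^xrv^2\,dt,\qquad\int_x^{(1+\sig)x}ru^2\,dt\sim\int_x^\infty ru^2\,dt
\ee
as $x\to\infty$, for every $\sig\in(0,1)$. It follows that $m_0(x)\sim F(T^x\om)/x^2$.
By Lemma~\ref{lem:tanny}, $\limsup m_0$ is almost surely $0$ or almost surely $\infty$. Correspondingly $\kappa(E)=\infty$ or $\kappa(E)=0$.
This proves (2) and the equivalence in (3).

It remains to prove \eqref{eq:asym}. Let $X=\sqrt{2c/\eps}$ with $\eps=E-\lam$ small. We count the poles for the potential $V-\eps$.
Beyond $X$ this potential is negative, so there is at most one pole, by comparison with the solution $\eta=0$ for the potential $0$.
Up to $X$ we use $V-\eps\le V$. For a lower bound we use $V-\eps\ge V-2c\sig^2/x^2$ up to $\sig X$, where $\sig$ is small.
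Since $m_0\to\mu$ and $\log\Lambda(x)\sim\log x$, Lemma~\ref{lem:hille}~(3) and \eqref{eq:sand} yield
\[
N_V(\lam)\sim\pi^{-1}\sqrt{c\mu-1/4}\,\log X,
\]
which is \eqref{eq:asym}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ids}]
For the constant potential $\eps>0$, the poles of \eqref{eq:ric} have density $k(E+\eps)-k(\lam_0)=k(E+\eps)-k(E)$.
Cutting a long interval into pieces of length $L$ and taking expectations, we see that the probability that every solution has a pole in
a given interval of length $L$ is at most $L(k(E+\eps)-k(E))$.

Fix $K$ and put $\eps_j=KV(2^j)$. By assumption and the Borel--Cantelli lemma, almost surely for all large $j$ there is a
solution for the potential $\eps_j$ without poles on $[2^{j-1},2^{j+2}]$. Let $x\in[2^j,2^{j+1}]$. We use \eqref{eq:sand} with $\sig=1/2$,
and apply \eqref{eq:three} to the points $x/2$, $x$, $3x/2$, $2x$. The second denominator is larger than the first for large $x$,
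so \eqref{eq:conc} gives $\eps_jF(T^x\om)\le9$. Hence
\[
m(x)\le V(x)F(T^x\om)\le9/K
\]
for large $x$. Choose $K>36$ and apply Theorem~\ref{thm:det}.
\end{proof}

\section{Quasi-periodic operators}
\label{sec:qp}

For the operators of Theorem~\ref{thm:qp} we have $\sig(H_\theta)=\Sigma$ for all $\theta$.
Because $E$ is a gap edge, a shift of the phase by $t$ changes the energy of an approximate eigenfunction only by $O(t^2)$.
This is the content of the next lemma.

\begin{lemma}\label{lem:test}
There is a constant $C_0$ with the following property. Let $V\ge0$ and fix $\theta$. Suppose there are phases $\theta_n$,
numbers $t_n\in(0,1]$, and normalized compactly supported functions $f_n$, whose supports tend to $+\infty$, such that
\begin{gather*}
|\theta-\theta_n|\le t_n,\qquad\|(H_{\theta_n}-E)f_n\|\le t_n,\\
\spr{f_n}{(H_{\theta_n}-E)f_n}\le t_n^2,\qquad\spr{f_n}{Vf_n}\ge C_0t_n^2.
\end{gather*}
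Then $V$ is oscillatory at $E$ for the phase $\theta$.
\end{lemma}

\begin{proof}
Since $(\lam_0-\delta,\lam_0+\delta)$ lies in the gap, we have
\be\label{eq:pos}
\|(H_\phi-\lam_0)f\|^2-\delta^2\|f\|^2=\|(H_\phi-E)f\|^2+2\delta\spr f{(H_\phi-E)f}\ge0
\ee
for all phases $\phi$. Put $e(\phi)=\spr{f_n}{(H_\phi-E)f_n}$ and $h=\theta-\theta_n$.
For $\phi=\theta_n\pm h$ we have $\|(H_\phi-E)f_n\|\le Ct_n$, and so $e(\theta_n-h)\ge-Ct_n^2$ by \eqref{eq:pos}.
Since $Q\in C^2$,
\[
e(\theta_n+h)+e(\theta_n-h)\le2e(\theta_n)+Ct_n^2.
\]
Therefore $e(\theta)\le Ct_n^2$. For large $n$ we have $V\le\delta/2$ on the support of $f_n$, and hence
\begin{align*}
\|(H_\theta-V-\lam_0)f_n\|^2-\delta^2&\le2\delta e(\theta)-2\delta\spr{f_n}{Vf_n}+2\|(H_\theta-E)f_n\|^2+2\|Vf_n\|^2\\
&\le Ct_n^2-\delta\spr{f_n}{Vf_n}.
\end{align*}
This is negative if $C_0$ is large. A subsequence of the $f_n$ with well separated supports spans an infinite dimensional
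space on which $\|(H_V-\lam_0)f\|<\delta\|f\|$. So $H_V$ has infinitely many eigenvalues in $(\lam_0-\delta,E)$,
and they can accumulate only at $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
If $\gam(E)>0$, then $\kappa_0(E)=0$. By Theorem~\ref{thm:main} it therefore suffices to show $\kappa(E)<\infty$.

Let $N$ be large. Choose a normalized $\varphi$ with $\|(H_0-E)\varphi\|\le N^{-2}$, where $H_0$ is the operator with phase $0$.
Let $\sum_j\chi_j^2=1$ be a smooth partition of unity on the scale $N$, with supports of length $N$.
The IMS localization formula and $\sum_j\|[H_0,\chi_j]\varphi\|^2\le CN^{-2}$ give
\[
\sum_j\Big(2\|(H_0-E)\chi_j\varphi\|^2+2\delta\spr{\chi_j\varphi}{(H_0-E)\chi_j\varphi}\Big)\le CN^{-2}.
\]
By \eqref{eq:pos} the $j$th term is at least $\|(H_0-E)\chi_j\varphi\|^2$. Some nonzero $\chi_j\varphi$ has a term at most $CN^{-2}\|\chi_j\varphi\|^2$.
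After translation we obtain a phase $\phi$ and a normalized $f$ supported in $[0,N]$ with
\[
\|(H_\phi-E)f\|\le CN^{-1},\qquad\spr f{(H_\phi-E)f}\le CN^{-2}.
\]

Now let $N$ run through the continued fraction denominators of $\alpha$, or of $\alpha_1/\alpha_2$ in the continuous case.
For these $N$, every orbit segment of length $CN$ is $C/N$-dense in the torus. So for every $\theta$ there is an $x\in[N,CN]$,
an integer in the discrete case, with $|\theta+x\alpha-\phi|\le C/N$.
Lemma~\ref{lem:test} applies to the functions $f(\cdot-x)$, the phases $\phi-x\alpha$, the numbers $C/N$,
and $V(t)=c(1+t)^{-2}$, provided $c$ is large enough. Thus $\kappa(E)<\infty$.
\end{proof}

\noindent
For the almost Mathieu operator we use Aubry duality. The spectrum and the density of states for the coupling $g$ are those for
$1/g$, dilated by $g$. Moreover, let $w\ne0$ in $L^2(\R/2\Z)$ solve
\be\label{eq:bloch}
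\mp\big(w(\theta+\alpha)+w(\theta-\alpha)\big)+2g\cos(2\pi\theta)w(\theta)=Ew(\theta).
\ee
Then its Fourier coefficients on $\Z$ or on $\Z+\frac12$, multiplied by alternating signs, form an $\ell^2$ eigenfunction for
the coupling $1/g$, the energy $E/g$, and some phase. We also need the following known results.
\begin{enumerate}
\item[(a)] On the spectrum, $\gam=\max(0,\log g)$ \cite{bj}.
\item[(b)] If $g<1$ and $\alpha$ is Diophantine, then $k$ is H\"older continuous with exponent $1/2$. At every gap edge the cocycle is
analytically reducible, so that \eqref{eq:bloch} has a nonzero analytic solution for one choice of the sign \cite{aj}.
\item[(c)] There are no eigenvalues for any phase if $g=1$ \cite{ji} or if $1<g<e^{\beta(\alpha)}$ \cite{ayz}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:amo}]
In case (1) we have $\gam(E)=0$ by (a). The Thouless formula and (b) give
\[
\gam(E-\eps)\le\int_{t\ge E}\log\Big(1+\frac\eps{t-E}\Big)dk(t)\le C\sqrt\eps.
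\]
So $\kappa(E)=\kappa_0(E)>0$.

For $g>1$, claim (2) follows from (a) and Theorem~\ref{thm:qp}. In the other cases of (2) suppose $\kappa(E)>0$.
Then $E$ has finite mass by Theorems~\ref{thm:main} and~\ref{thm:qp}. By \eqref{eq:cob} and Fubini's theorem, $\Phi$ restricts to an
integrable function of $\theta\in\T$. The direction of $\vec\psi(0)$ is continuous in $\theta$, so we can choose $\psi_\theta$
continuously for $\theta\in\R/2\Z$. Then $\psi_\theta(\cdot+1)$ is a multiple of $\psi_{\theta+\alpha}$, and by continuity the factor has a
constant sign $\pm$. Normalize $u_\theta$ by $|\vec u_\theta(0)|^2=\Phi(\theta)$ and $W(\psi_\theta,u_\theta)>0$.
This Wronskian never vanishes, so $u_\theta(\cdot+1)=\pm u_{\theta+\alpha}$. Hence $w(\theta)=u_\theta(0)$ is a nonzero $L^2$ solution of
\eqref{eq:bloch}. This contradicts (c) for the coupling $1/g$.

We turn to (3). By (b) and duality, $k(E+\eps)-k(E)\le C\sqrt\eps$. So the convergent case follows from (a) and Lemma~\ref{lem:ids}.

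Suppose the sum diverges. By (b) and duality, $H_\phi$ has an exponentially decaying eigenfunction $f$ at $E$ for some phase $\phi$.
Put $t_n=\sqrt{V(2n)/C_0}$. This sequence is nonincreasing and not summable. Since $\alpha$ is of bounded type, Kurzweil's theorem \cite{ku}
shows that for almost every $\theta$ there are infinitely many $n$ with $|\theta+n\alpha-\phi|\le t_n$ in $\T$.
By the Borel--Cantelli lemma, for almost every $\theta$ all but finitely many of these satisfy $t_n\ge n^{-2}$.
For such $n$ let $f_n$ be the normalized restriction of $f(\cdot-n)$ to $[n/2,2n]$, and let $\theta_n=\phi-n\alpha$.
Then $\|(H_{\theta_n}-E)f_n\|$ is exponentially small in $n$, and $\spr{f_n}{Vf_n}\ge C_0t_n^2$. So Lemma~\ref{lem:test} applies.
\end{proof}

\section{Appendix: Stationary Functions}
\label{sec:app}

Here we prove the three facts about the flow that were used above. The first is standard.

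\begin{lemma}\label{lem:zero}
Let $F$ be measurable and finite, and let $f\in L^1(\Omega)$. If $F(T^x\om)-F(\om)=\int_0^xf(T^t\om)dt$ almost surely for every $x$, then $\Ex f=0$.
\end{lemma}

\begin{proof}
Divide by $x$ and let $x\to\infty$. The left-hand side tends to $0$ in probability, and the right-hand side tends to $\Ex f$.
\end{proof}

\noindent
The second is a version of Tanny's zero--infinity law \cite{ta}.

\begin{lemma}\label{lem:tanny}
Let $F\ge0$ be measurable, with $x\mapsto F(T^x\om)$ continuous. Then $\limsup_{x\to\infty}F(T^x\om)/x^2$ is almost surely $0$ or almost surely $\infty$.
\end{lemma}

\begin{proof}
Suppose the $\limsup$ is finite with positive probability. Then for some $K$ the set
$G=\{\om\,|\,F(T^x\om)\le Kx^2\text{ for all }x\ge1\}$ has positive measure. Let $\sig\in(0,1)$. By Birkhoff's theorem, almost surely for all large $x$ there is a
$t\in[(1-\sig)x,x-1]$ with $T^t\om\in G$. Hence $F(T^x\om)\le K\sig^2x^2$, and $\sig$ was arbitrary.
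\end{proof}

\noindent
The third is a quantitative form of the principle that a tight cocycle is a coboundary (compare \cite{ms}).

\begin{lemma}\label{lem:cob}
Let $w_n>0$ be functions on $\Omega$, and let $G_n$ be sets with $\Pb(G_n)\to1$. Suppose
$\Ex((w_n+w_n^{-1})\chi_{G_n})$ is bounded and, for every $x$,
\[
\log w_n(T^x\om)-\log w_n(\om)\to-2\log\rho(x,\om)\quad\text{in probability}.
\]
Then $E$ has finite mass. If $\Ex(h_vw_n\chi_{G_n})$ and $\Ex(h_uw_n^{-1}\chi_{G_n})$ both tend to $K$, then $\mu\le K^2$.
\end{lemma}

\begin{proof}
The functions $l_n=-\chi_{G_n}\log w_n$ are bounded in $L^2(\Omega)$, so a subsequence converges weakly to some $l$.
For fixed $x$, the differences $l_n\circ T^x-l_n$ converge to $2\log\rho(x,\cdot)$ in probability. Being bounded in $L^2$, they also converge in $L^1$.
Hence $\Phi=e^l$ satisfies \eqref{eq:cob}. For bounded $h\ge0$, the functionals $l\mapsto\Ex(he^{\pm l})$ are convex and,
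by Fatou's lemma, lower semicontinuous on $L^2$. So they are weakly lower semicontinuous. The choice $h=1$ shows that $\Phi^{\pm1}$ are integrable.
The choices $h=h_u$ and $h=h_v$ give $\Ex(h_u\Phi)\le K$ and $\Ex(h_v\Phi^{-1})\le K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at} F. V. Atkinson, {\em Discrete and Continuous Boundary Problems}, Academic Press, New York, 1964.
\bibitem{aj} A. Avila and S. Jitomirskaya, {\em Almost localization and almost reducibility}, J. Eur. Math. Soc. {\bf 12}, 93--131 (2010).
\bibitem{ayz} A. Avila, J. You, and Q. Zhou, {\em Sharp phase transitions for the almost Mathieu operator}, Duke Math. J. {\bf 166}, 2697--2718 (2017).
\bibitem{bj} J. Bourgain and S. Jitomirskaya, {\em Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential}, J. Stat. Phys. {\bf 108}, 1203--1218 (2002).
\bibitem{dlyz} D. Damanik, X. Li, J. You, and Q. Zhou, {\em Stability of spectral types of quasi-periodic Schr\"odinger operators with respect to perturbations by decaying potentials}, arXiv:2212.03113.
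\bibitem{gst} F. Gesztesy, B. Simon, and G. Teschl, {\em Zeros of the Wronskian and renormalized oscillation theory}, Am. J. Math. {\bf 118}, 571--594 (1996).
\bibitem{hi} E. Hille, {\em Non-oscillation theorems}, Trans. Amer. Math. Soc. {\bf 64}, 234--252 (1948).
\bibitem{ji} S. Jitomirskaya, {\em On point spectrum of critical almost Mathieu operators}, Adv. Math. {\bf 392}, 107997 (2021).
\bibitem{kn} A. Kneser, {\em Untersuchungen \"uber die reellen Nullstellen der Integrale linearer Differentialgleichungen}, Math. Ann. {\bf 42}, 409--435 (1893).
\bibitem{ko} S. Kotani, {\em Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in Stochastic Analysis (Katata/Kyoto, 1982), 225--247, North-Holland, Amsterdam, 1984.
\bibitem{kr} H. Kr\"uger, {\em On perturbations of quasiperiodic Schr\"odinger operators}, J. Differential Equations {\bf 249}, 1305--1321 (2010).
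\bibitem{kt} H. Kr\"uger and G. Teschl, {\em Relative oscillation theory, weighted zeros of the Wronskian, and the spectral shift function}, Comm. Math. Phys. {\bf 287}, 613--640 (2009).
\bibitem{kt2} H. Kr\"uger and G. Teschl, {\em Relative oscillation theory for Sturm--Liouville operators extended}, J. Funct. Anal. {\bf 254}, 1702--1720 (2008).
\bibitem{kt3} H. Kr\"uger and G. Teschl, {\em Effective Pr\"ufer angles and relative oscillation criteria}, J. Differential Equations {\bf 245}, 3823--3848 (2008).
\bibitem{ku} J. Kurzweil, {\em On the metric theory of inhomogeneous diophantine approximations}, Studia Math. {\bf 15}, 84--112 (1955).
\bibitem{mv} S. Molchanov and B. Vainberg, {\em Negative spectrum of a perturbed Anderson Hamiltonian}, preprint.
\bibitem{ms} C. C. Moore and K. Schmidt, {\em Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson}, Proc. London Math. Soc. {\bf 40}, 443--475 (1980).
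\bibitem{pf} L. Pastur and A. Figotin, {\em Spectra of Random and Almost-Periodic Operators}, Springer, Berlin, 1992.
\bibitem{rs} C. Remling and K. Scarbrough, {\em Oscillation theory and semibounded canonical systems}, J. Spectr. Theory {\bf 10}, 1333--1359 (2020).
\bibitem{rb1} F. S. Rofe-Beketov, {\em A test for the finiteness of the number of discrete levels introduced into gaps of a continuous spectrum by perturbations of a periodic potential}, Soviet Math. Dokl. {\bf 5}, 689--692 (1964).
\bibitem{rb2} F. S. Rofe-Beketov, {\em Kneser constants and effective masses for band potentials}, Sov. Phys. Dokl. {\bf 29}, 391--393 (1984).
\bibitem{rw} R. Romanov and H. Woracek, {\em Canonical systems with discrete spectrum}, J. Funct. Anal. {\bf 278}, 108318 (2020).
\bibitem{sch} K. M. Schmidt, {\em Critical coupling constants and eigenvalue asymptotics of perturbed periodic Sturm--Liouville operators}, Comm. Math. Phys. {\bf 211}, 465--485 (2000).
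\bibitem{ta} D. Tanny, {\em A zero-one law for stationary sequences}, Z. Wahrsch. Verw. Gebiete {\bf 30}, 139--148 (1974).
\bibitem{te} G. Teschl, {\em Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., Providence, 2000.
\bibitem{wd} J. Weidmann, {\em Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics {\bf 1258}, Springer, Berlin, 1987.

\end{thebibliography}

\end{document}
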